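\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Cpx}{\mathsf{SimCpx}_A}
\newcommand{\Frm}{\mathsf{Frame}_A}
\newcommand{\PFrm}{\mathsf{Frame}^{\mathsf{proper}}_A}

\title{Simplicial Complexes and Partial Epistemic Frames:\\
A Short Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

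\begin{document}
\maketitle

\begin{abstract}
The simplicial semantics of the epistemic logic $\mathbf{KB4_n}$ rests on a
theorem of Goubault, Ledent and Rajsbaum: chromatic simplicial complexes, pure or
not, form a category equivalent to that of proper partial epistemic frames. We
derive this theorem from one elementary lemma. Once the worlds of two frames have
been placed on simplexes of two complexes, a single formula matches the simplicial
maps with the morphisms of frames. Both functors and both natural isomorphisms are
instances of that formula. The lemma does not use properness, so the equivalence
extends to all frames in which every world has an alive agent.
\end{abstract}

\section{Introduction}

What the agents of a system know can be described in two ways. A Kripke frame lists
the global states, and says which of them each agent confuses~\cite{FHMV}. A
chromatic simplicial complex lists the local states, and says which of them can
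occur together~\cite{HKR}. Goubault, Ledent and Rajsbaum proved that the two
descriptions give equivalent categories, first when all agents are always
present~\cite{GLR21}, and then when agents may die~\cite{GLR22}. The second
result is the subject of this paper.

\paragraph{Morphisms when agents may die.}
In this equivalence the worlds of a frame are the facets of a complex. If agents
may die, a simplicial map can send a facet to a simplex that lies in several larger
facets. Morphisms of frames must therefore be set-valued, with a composition law of
their own, and they account for most of the proof in~\cite[Section~3]{GLR22}. That
proof has a construction $\kappa$ from complexes to frames and a construction
$\sigma$ in the other direction. For each of them, it checks that morphisms go to
morphisms and that composition is respected. It also uses properness to determine
the facets of $\sigma M$, builds isomorphisms $\kappa\sigma M\cong M$ and
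$\sigma\kappa\cC\cong\cC$, and verifies the naturality of each on elements.

\paragraph{Contributions.}
We replace these verifications by one. The pairs $(\kappa\cC,\cC)$ and
$(M,\sigma M)$ have two features in common: the worlds sit on simplexes that cover
the complex, and agent~$a$ confuses two worlds exactly when their simplexes share a
vertex of colour~$a$. We call this situation a \emph{placement}.
Lemma~\ref{lem:main} shows that, between any two placements, simplicial maps and
morphisms of frames determine each other. The equivalence
(Theorem~\ref{thm:main}) follows formally. Its two isomorphisms are the partners of
identity morphisms, and they are natural because partners are unique. The facets of
$\sigma M$ play no part in the argument.

We use the same categories and functors as~\cite{GLR22}, allow infinite frames and
complexes, and rely on no earlier result. Section~\ref{sec:models} adds atomic
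propositions. It also points out that the morphisms of \emph{models} defined
in~\cite{GLR22} are not closed under composition, and states the equivalence for
models accordingly.

\paragraph{Related work.}
The theorem, the functors and the set-valued morphisms are due to~\cite{GLR22}, and
we know of no other proof of it. The translation of objects was found independently
by van Ditmarsch, see~\cite{DK}. The extended version~\cite{GKLRb} of~\cite{GLR22}
translates a wider class of models, without proving an equivalence of categories.
Nakai, Muramatsu and Nishimura~\cite{NMN} apply the theorem to task solvability.
Sink~\cite{Sink} proves an analogue for models of belief, again by constructing two
functors.

Keeping worlds and local states in one structure is not our idea. As an object, a
placement is essentially a chromatic hypergraph of Goubault, Kniazev and
Ledent~\cite{GKL}, and a special case of the epistemic coverings of~\cite{GKLRa}.
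Both papers establish categorical correspondences with Kripke structures, but with
the worlds as part of the geometric data. In~\cite{GKLRa}, for instance, a morphism
of frames selects one image for each world, which a simplicial map does not do.
Here placements are only a tool for comparing bare complexes with frames. Two
other ingredients are classical. The complex $\sigma M$ is the Dowker
complex~\cite{Dowker} of the incidence relation between worlds and local states.
Presenting an equivalence by a third category that projects onto both sides is the
point of view of Makkai's anafunctors~\cite{Makkai}.

\section{Background on complexes and partial epistemic frames}

We fix a finite non-empty set $A$ of agents, also called colours. The definitions
in this section come from~\cite{GLR22}.

\paragraph{Complexes.}
On the geometric side, a vertex of colour $a$ stands for a local state of~$a$.

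\begin{definition}
A \emph{chromatic simplicial complex}, or just \emph{complex}, is a triple
$\cC=\langle V,S,\chi\rangle$. Here $V$ is a set of \emph{vertices}. The set $S$ of
\emph{simplexes} consists of non-empty subsets of $V$, contains the singletons, and
is closed under taking non-empty subsets. The colouring $\chi:V\to A$ is injective
on each simplex. A \emph{simplicial map} is a function on vertices that preserves
colours and sends simplexes to simplexes. The resulting category is $\Cpx$.
\end{definition}

A \emph{facet} is a maximal simplex. Simplexes have at most $|A|$ vertices, so each
of them lies in a facet.

\paragraph{Frames.}
On the Kripke side, the failure of reflexivity records that an agent is dead.

\begin{definition}
A \emph{partial epistemic frame} $M=\langle W,\sim\rangle$ has a set $W$ of
\emph{worlds} and, for each $a\in A$, a symmetric and transitive relation $\sim_a$
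on $W$. For $w\in W$ and $U\subseteq A$, put
\[
\live(w)=\{a\in A\mid w\sim_a w\},\qquad
\sat_U(w)=\{u\in W\mid w\sim_a u\text{ for all }a\in U\}.
\]
We call $M$ simply a \emph{frame} if $\live(w)\neq\emptyset$ for every $w$. A frame
is \emph{proper} if $\sat_{\live(w)}(w)=\{w\}$ for every $w$, that is, if each
other world is distinguished from $w$ by an agent alive in~$w$.
\end{definition}

If $u\sim_a w$, then $a$ is alive in both $u$ and $w$. For $a\in\live(w)$, we write
$[w]_a$ for the $\sim_a$-class of~$w$.

\begin{definition}\label{def:mor}
A \emph{morphism} of frames $f:M\to N$ assigns to each world $w$ of $M$ a set
$f(w)$ of worlds of $N$, subject to two conditions.
\begin{itemize}
\item \emph{Preservation:} if $u\sim_a w$, $y\in f(u)$ and $z\in f(w)$, then
$y\sim_a z$.
\item \emph{Saturation:} $f(w)=\sat_{\live(w)}(z)$ for some $z\in f(w)$.
\end{itemize}
Composites are given by $(f'\circ f)(w)=\sat_{\live(w)}(t)$, where $z\in f(w)$ and
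$t\in f'(z)$ are arbitrary. Identities are given by
$\id_M(w)=\sat_{\live(w)}(w)$.
\end{definition}

Lemma~\ref{lem:main} will show in passing that this defines a category $\Frm$. The
proper frames form a full subcategory $\PFrm$.

\paragraph{The two translations.}
One translation turns facets into worlds, and the other turns equivalence classes
into vertices.

\begin{definition}\label{def:functors}
The worlds of the frame $\kappa\cC$ are the facets of $\cC$, with $X\sim_a Y$ when
$X$ and $Y$ share a vertex of colour $a$. For a simplicial map $g:\cC\to\cD$, let
\[
(\kappa g)(X)=\{Y\text{ facet of }\cD\mid g(X)\subseteq Y\}.
\]
For a world $w$ of a frame $M$, let
$\widehat w=\{(a,[w]_a)\mid a\in\live(w)\}$. The vertices of the complex $\sigma M$
are the elements of the sets $\widehat w$, coloured by their first coordinate. Its
simplexes are the non-empty subsets of the sets $\widehat w$. For a morphism
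$f:M\to N$, let
\[
(\sigma f)(a,[w]_a)=(a,[z]_a),\qquad\text{where }z\in f(w).
\]
\end{definition}

The relations of $\kappa\cC$ are transitive because a facet has at most one vertex
of each colour. We assume nothing yet about $\kappa g$ and $\sigma f$, not even
that they are well-defined morphisms.

\section{Frames placed on simplicial complexes}

We first compare morphisms of frames with simplicial maps in a setting that covers
both translations, and then deduce the equivalence.

\subsection{Placements}

\begin{definition}
A \emph{placement} $(M,\cC)$ consists of a frame $M$, a complex $\cC$, and a simplex
$X_w$ of $\cC$ for each world $w$ of $M$, such that:
\begin{itemize}
\item[(P1)] every simplex of $\cC$ is contained in some $X_w$;
\item[(P2)] $u\sim_a w$ if and only if $X_u$ and $X_w$ share a vertex of
colour~$a$.
\end{itemize}
\end{definition}

Taking $u=w$ in (P2) gives $\chi(X_w)=\live(w)$. By
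Definition~\ref{def:functors}, every complex has a placement $(\kappa\cC,\cC)$, in
which each facet is placed on itself. Likewise every frame has a placement
$(M,\sigma M)$, with $X_w=\widehat w$. Here (P2) says that $u\sim_a w$ exactly when
$[u]_a$ and $[w]_a$ are defined and equal.

Let $(M,\cC)$ and $(N,\cD)$ be placements, with simplexes $X_w$ and $Y_z$
respectively. For a simplicial map $g:\cC\to\cD$ and a world $w$ of $M$, define
\[
g^\sharp(w)=\{z\text{ world of }N\mid g(X_w)\subseteq Y_z\}.
\]

\begin{example}\label{ex:path}
Take a vertex $v$ of colour $a$ and two vertices $r,r'$ of colour $b$. Let $\cC_0$
be the single vertex $v$, let $\cC_1$ be the edge $e=\{v,r\}$, and let $\cC_2$ be the
path with edges $e$ and $e'=\{v,r'\}$. Use the placements $(\kappa\cC_k,\cC_k)$. The
inclusions $i:\cC_0\to\cC_1$ and $j:\cC_1\to\cC_2$ give
\[
i^\sharp(\{v\})=\{e\},\qquad j^\sharp(e)=\{e\},\qquad
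(j\circ i)^\sharp(\{v\})=\{e,e'\}.
\]
This is why composites have to be saturated in Definition~\ref{def:mor}.
\end{example}

\begin{lemma}\label{lem:main}
For any placements $(M,\cC)$ and $(N,\cD)$, the assignment $g\mapsto g^\sharp$ is a
bijection from the simplicial maps $\cC\to\cD$ to the morphisms $M\to N$. These
bijections respect composites and identities.
\end{lemma}

\begin{proof}
Suppose that $z\in g^\sharp(w)$. Then $g(X_w)$ consists of the vertices of $Y_z$
with colours in $\live(w)$. By (P2), a simplex $Y_y$ contains these vertices exactly
when $z\sim_a y$ for all $a\in\live(w)$. Hence
\begin{equation}\label{eq:sat}
g^\sharp(w)=\sat_{\live(w)}(z)\qquad\text{for every }z\in g^\sharp(w).
\end{equation}

\emph{$g^\sharp$ is a morphism.}
The set $g^\sharp(w)$ is non-empty by (P1), so \eqref{eq:sat} gives saturation. If
$u\sim_a w$, then $X_u$ and $X_w$ share a vertex $v$ of colour $a$. For
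$y\in g^\sharp(u)$ and $z\in g^\sharp(w)$ we get $g(v)\in Y_y\cap Y_z$, so
$y\sim_a z$.

\emph{Each morphism $f$ equals $g^\sharp$ for exactly one $g$.}
By \eqref{eq:sat} and the saturation of $f$, an inclusion
$f(w)\subseteq g^\sharp(w)$ must be an equality. So $f=g^\sharp$ if and only if
\begin{equation}\label{eq:track}
g(v)\in Y_z\qquad\text{whenever }v\in X_w\text{ and }z\in f(w).
\end{equation}
Fix a vertex $v$ of $\cC$, of colour $a$. By (P1) and saturation, there is a pair
$(w,z)$ with $v\in X_w$ and $z\in f(w)$. For any two such pairs $(u,y)$ and $(w,z)$,
equal or not, we have $u\sim_a w$, and so $y\sim_a z$. By (P2), all the simplexes
$Y_z$ in question therefore contain one and the same vertex of colour $a$.
Condition~\eqref{eq:track} says precisely that $g(v)$ is this vertex. Thus exactly
one colour-preserving function $g$ satisfies~\eqref{eq:track}. It maps each $X_w$
into some $Y_z$, so it is simplicial by (P1).

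\emph{Composites and identities.}
Let $h:\cD\to\cE$ be a simplicial map, where $\cE$ belongs to a third placement with
simplexes $Z_t$. For any $z\in g^\sharp(w)$ and $t\in h^\sharp(z)$, we have
$h(g(X_w))\subseteq h(Y_z)\subseteq Z_t$. So \eqref{eq:sat} gives
\[
(h\circ g)^\sharp(w)=\sat_{\live(w)}(t)=(h^\sharp\circ g^\sharp)(w).
\]
From a placement to itself, $w\in\id_\cC^\sharp(w)$, so \eqref{eq:sat} gives
$\id_\cC^\sharp=\id_M$.
\end{proof}

Every frame has a placement, so the lemma transports the category laws from
simplicial maps to morphisms of frames. In particular, a composite is a morphism
and does not depend on the choices in Definition~\ref{def:mor}.

\subsection{Equivalence between complexes and frames}

Call a pair $(g^\sharp,g)$ an \emph{arrow} from $(M,\cC)$ to $(N,\cD)$. In these
terms, Lemma~\ref{lem:main} says that placements and arrows form a category under
componentwise composition, and that
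\begin{center}
\emph{either component of an arrow may be chosen freely, and it determines the
other.}
\end{center}

\begin{theorem}[Goubault, Ledent and Rajsbaum~\cite{GLR22}]\label{thm:main}
The constructions $\kappa:\Cpx\to\PFrm$ and $\sigma:\PFrm\to\Cpx$ are functors, and
there are natural isomorphisms $\eta_M:M\to\kappa\sigma M$ and
$\varepsilon_\cC:\sigma\kappa\cC\to\cC$. The two categories are thus equivalent.
\end{theorem}

\begin{proof}
\emph{Functors.}
The arrow $(\kappa\cC,\cC)\to(\kappa\cD,\cD)$ with second component $g$ is
$(\kappa g,g)$, by the definition of $g^\sharp$. The arrow
$(M,\sigma M)\to(N,\sigma N)$ with first component $f$ is $(f,\sigma f)$,
by~\eqref{eq:track}. So $\kappa$ and $\sigma$ are well defined on morphisms, and
respect composites and identities. The frame $\kappa\cC$ is proper, since
$\sat_{\live(X)}(X)=\id_\cC^\sharp(X)=\{X\}$ for each facet~$X$.

\emph{Isomorphisms.}
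Define $\eta_M$ and $\varepsilon_\cC$ by completing identities to arrows:
\[
(\eta_M,\id):(M,\sigma M)\to(\kappa\sigma M,\sigma M),\qquad
(\id,\varepsilon_\cC):(\kappa\cC,\sigma\kappa\cC)\to(\kappa\cC,\cC).
\]
Completing the same identities in the opposite direction gives their inverses.
Indeed, each round trip has an identity as one component, so it is the identity
arrow.

\emph{Naturality.}
For $f:M\to N$ and $g:\cC\to\cD$, we have
\begin{align*}
(\kappa\sigma f,\sigma f)\circ(\eta_M,\id)&=(\eta_N,\id)\circ(f,\sigma f)
 &&:\ (M,\sigma M)\to(\kappa\sigma N,\sigma N),\\
(\kappa g,g)\circ(\id,\varepsilon_\cC)&=(\id,\varepsilon_\cD)\circ(\kappa g,\sigma\kappa g)
 &&:\ (\kappa\cC,\sigma\kappa\cC)\to(\kappa\cD,\cD),
\end{align*}
because the second components agree in the first line, and the first components
agree in the second. The remaining components read
$\kappa\sigma f\circ\eta_M=\eta_N\circ f$ and
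$g\circ\varepsilon_\cC=\varepsilon_\cD\circ\sigma\kappa g$.
\end{proof}

\begin{remark}
The proof never uses the properness of $M$ or $N$. It therefore also shows that
$\Cpx$ is equivalent to the whole of $\Frm$, and that every frame is isomorphic to
a proper one. Properness still matters for the logic. Consider two worlds
$u\sim_a w$ with $\live(u)=\{a\}$ and $\live(w)=\{a,b\}$. The associated complex is
one edge, so this frame is isomorphic to a frame with a single world. There, agent
$a$ knows that $b$ is alive, which is not the case in~$w$.
\end{remark}

\section{Partial epistemic models and their simplicial counterparts}
\label{sec:models}

Models carry labels on their worlds or facets. To transfer labels we need to know
the facets of $\sigma M$, and this is where properness is used.

\begin{proposition}\label{prop:facets}
If $M$ is proper, then $w\mapsto\widehat w$ is a bijection from the worlds of $M$ to
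the facets of $\sigma M$, with $\eta_M(w)=\{\widehat w\}$ and
$\eta_M^{-1}(\widehat w)=\{w\}$. For each facet $X$ of a complex $\cC$, we have
$\varepsilon_\cC(\widehat X)=X$.
\end{proposition}

\begin{proof}
By (P2), $\widehat w\subseteq\widehat u$ if and only if
$u\in\sat_{\live(w)}(w)=\{w\}$. Together with (P1), this gives the bijection. The
values of $\eta_M$ and $\eta_M^{-1}$ follow, as both are of the form $\id^\sharp$.
Finally, \eqref{eq:track} gives $\varepsilon_\cC(\widehat X)\subseteq X$, and the two
sides have the same colours.
\end{proof}

Let $\AP$ be the disjoint union of sets $\AP_a$ of atomic propositions, one for each
agent, and let $\AP_U=\bigcup_{a\in U}\AP_a$. The next definition is again
from~\cite{GLR22}.

\begin{definition}
A \emph{proper partial epistemic model} is a proper frame with a label
$L(w)\subseteq\AP$ on each world. A \emph{simplicial model} is a complex with a
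label $\ell(X)\subseteq\AP$ on each facet. A morphism of frames $f$, or a simplicial
map $g$, \emph{preserves labels} if, respectively,
\begin{align*}
L(w)\cap\AP_{\live(w)}&=L'(z)\cap\AP_{\live(w)}
  &&\text{whenever }z\in f(w),\\
\ell(X)\cap\AP_{\chi(X)}&=\ell'(Y)\cap\AP_{\chi(X)}
  &&\text{for all facets }X,Y\text{ with }g(X)\subseteq Y.
\end{align*}
A \emph{pointed} model has a distinguished world or facet. Morphisms between
pointed models must also satisfy $z_0\in f(w_0)$, respectively
$g(X_0)\subseteq Y_0$, for the distinguished elements.
\end{definition}

The functor $\kappa$ keeps the labels and the point, and $\sigma$ transfers them
along $w\mapsto\widehat w$. In~\cite[Section~4.1]{GLR22}, the morphisms of models
are the label-preserving ones. These do not quite form a category.

\begin{example}
In Example~\ref{ex:path}, choose $p\in\AP_a$. Give the label $\emptyset$ to $e'$, and
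the label $\{p\}$ to all other facets of the three complexes. Then $i$ and $j$
preserve labels. Their composite does not, because $\{v\}\subseteq e'$.
\end{example}

We therefore state the correspondence first for the label-preserving morphisms
themselves, and then for the categories that they generate.

\begin{corollary}
Between simplicial models, $g$ preserves labels if and only if $\kappa g$ does.
Between proper partial epistemic models, $f$ preserves labels if and only if
$\sigma f$ does. The isomorphisms $\eta_M$, $\varepsilon_\cC$ and their inverses
preserve labels. Hence $\kappa$ and $\sigma$ form an equivalence between the two
categories of models whose morphisms are the finite composites of label-preserving
ones. The same holds for pointed models.
\end{corollary}

\begin{proof}
For an arrow $(f,g)$, the conditions $z\in f(w)$ and $g(X_w)\subseteq Y_z$ are the
same, and $\live(w)=\chi(X_w)$. In the placements $(\kappa\cC,\cC)$ and
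$(M,\sigma M)$ with $M$ proper, $w\mapsto X_w$ is a bijection onto the facets that
respects labels and points. This proves the first two claims, pointed or not. The
third is read off Proposition~\ref{prop:facets}. As functors preserve composites,
the equivalence of Theorem~\ref{thm:main} carries over to the generated categories.
\end{proof}

\section{Conclusion}

The equivalence between chromatic complexes and partial epistemic frames comes down
to the formula
\[
z\in f(w)\iff g(X_w)\subseteq Y_z ,
\]
which can be solved uniquely for $f$ or for $g$. Preservation makes $g$ well defined
on vertices, and saturation ensures that $f$ is recovered from $g$. Properness has a
separate role: it identifies worlds with facets, so that labels pass from one side
to the other.

\end{document}
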